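\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\X}{\mathcal X}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\DD}{\mathfrak D}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
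\newcommand{\sJ}{\mathsf J}
\newcommand{\sA}{\mathsf A}

\begin{document}

\title[Non-isothermal general Ericksen--Leslie system]{Non-isothermal general Ericksen--Leslie system:\\ well-posedness and ill-posedness for large rough temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness of the incompressible non-isothermal Ericksen--Leslie system in $\RR^d$, $d\ge2$, for every strictly dissipative Leslie stress and all positive splay, twist and bend moduli. The initial temperature may be discontinuous and far from constant. If its mean oscillation is small at very small and very large scales, the velocity and the director gradient need only be small in $L^\infty\cap\BMO^{-1}$. If the Frank coefficients are constant, any measurable temperature between two positive constants is allowed, with a critical Morrey space in place of $\BMO^{-1}$. Two counterexamples show that these results cannot be merged. In one of them, a temperature jump sets a uniform nematic at rest into motion.
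\end{abstract}
\keywords{Ericksen--Leslie, nematic liquid crystals, global well-posedness, Carleson measures, non-uniqueness}
\subjclass[2020]{35Q35, 35Q79, 35A02, 76A15}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Cauchy problem for a nematic liquid crystal whose viscosities, elastic moduli and heat conductivities depend on the temperature. The model is the thermodynamically consistent extension of the Ericksen--Leslie theory \cite{Er,Le} derived by De Anna and Liu \cite{DL}. For $d\ge3$ they obtained a unique global solution when
\begin{equation}\label{DLdata}
u_0\in\dot B^{\frac d2-1}_{2,1}\cap\dot B^{\frac d2}_{2,1},\qquad
n_0-\bar n\in\dot B^{\frac d2}_{2,1}\cap\dot B^{\frac d2+1}_{2,1},\qquad
\theta_0-\bar\theta\in\dot B^{\frac d2-2}_{2,1}\cap\dot B^{\frac d2}_{2,1}
\end{equation}
are small, the viscosity $\alpha_4(\bar\theta)$ is large, and the anisotropy of the Frank energy is restricted.

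In the isothermal case, strong solutions with general Leslie stress are constructed in \cite{WZZ,FHM,HLW}. For the simplified isothermal system, Wang \cite{W} extended the Koch--Tataru theorem \cite{KT} to small data in $\BMO^{-1}\times\BMO$. With thermal effects, weak solutions of related models are found in \cite{FRS,LX,DLW}. In bounded domains, Hieber and Pr\"uss \cite{HP} proved local well-posedness, and global existence near equilibria, for general Leslie stress and isotropic elasticity; see also \cite{BX}. Simplified compressible models are treated under scaling-invariant smallness conditions in \cite{LT,XZ}. The non-isothermal strong solutions in these works start from temperatures with some regularity.

Here we remove the restrictions of \cite{DL} on the dimension and on the coefficients, and we ask how large and how rough the initial temperature may be.

\subsection{The equations of motion}
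Let $u$ be the velocity, $n\in\mathbb S^{d-1}$ the director and $\theta>0$ the temperature. We write $(\nabla u)_{ij}=\partial_ju_i$, $(\Div\sigma)_i=\partial_j\sigma_{ij}$ and $\dot f=\partial_tf+u\cdot\nabla f$. Let $D,\Omega$ be the symmetric and skew parts of $\nabla u$, and set $N=\dot n-\Omega n$, $P=\Id-n\otimes n$, $Q=\nabla n$. The free energy is $-\theta\ln\theta+W$, and
\begin{align*}
2W&=K_1|Q|^2+K_2(\tr Q)^2+K_3|Qn|^2+K_4\tr (Q^2),\qquad \sigma^E=-Q^TW_Q,\\
\sigma^L&=\alpha_1(n\cdot Dn)n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4D+\alpha_5Dn\otimes n+\alpha_6n\otimes Dn,\\
g&=\gamma_1N+\gamma_2PDn,\qquad \gamma_1=\alpha_3-\alpha_2,\quad\gamma_2=\alpha_6-\alpha_5,\qquad
\Lambda=\lambda_1\Id+\lambda_2n\otimes n .
\end{align*}
All of $K_i,\alpha_i,\lambda_i$ are smooth functions of $\theta$. In terms of the internal energy $e=\theta+W-\theta W_\theta$, the system reads
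\begin{equation}\label{EL}
\left\{\begin{aligned}
&\dot u+\nabla\pi=\Div(\sigma^E+\sigma^L),\qquad \Div u=0,\\
&g=P(\Div W_Q-W_n),\qquad |n|=1,\\
&\dot e=\Div(\Lambda\nabla\theta+W_Q^T\dot n)+(\sigma^E+\sigma^L):\nabla u .
\end{aligned}\right.
\end{equation}
Since $\dot Q=\nabla\dot n-Q\nabla u$ and $\sigma^L:\Omega=-g\cdot\Omega n$, the last line is equivalent to the entropy equation of \cite{DL},
\[
\theta(\partial_t+u\cdot\nabla)(\ln\theta-W_\theta)=\Div(\Lambda\nabla\theta)+\mathcal D,\qquad \mathcal D:=\sigma^L:D+g\cdot N .
\]
Our only structural assumptions are that, at every temperature,
\begin{equation}\label{H}
\begin{gathered}
\mathcal D>0\ \text{ whenever }\ D=D^T,\ \tr D=0,\ N\perp n,\ (D,N)\ne0;\qquad \lambda_1>0,\quad\lambda_1+\lambda_2>0;\\
k_s:=K_1+K_2+K_4>0,\qquad k_t:=K_1>0,\qquad k_b:=K_1+K_3>0 .
\end{gathered}
\end{equation}
The first line is the strict form of the second law. The second says that the splay, twist and bend moduli are positive. Parodi's relation is not assumed, and the saddle-splay coefficient is arbitrary.

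\subsection{The pressure and the class of solutions}
The pressure is always the one given by the Leray projector $\PP$, so that $\partial_tu=\PP\Div(\sigma^E+\sigma^L-u\otimes u)$. The kernel of $\PP\Div$ decays like $|x|^{-d-1}$, so this operator acts on uniformly locally square integrable tensors.

Fix an integer $k>d/2+4$ and let $\Tt_R(x)=(0,R^2)\times B_R(x)$. For $f$ on $(0,T)\times\RR^d$ and $p=1,2$, put
\begin{gather*}
[f]_{p,T}=\sup_{x,\ R\le\sqrt T}R^{-d/p}\|f\|_{L^p(\Tt_R(x))},\qquad
\langle f\rangle(t,x)=\|f(t,x+\sqrt t\,\cdot)\|_{H^k(B_1)},\\
\|f\|_{\Bb}=\|\langle f\rangle\|_{L^\infty},\qquad \|f\|_{\Cc^p}=[\langle f\rangle]_{p,T},\qquad
\|f\|_{\X_T}=\|f\|_\Bb+\|\nabla f\|_{\Cc^2}.
\end{gather*}
We omit $T$ when it is clear, and we write $U=(u,\nabla n)$. A \emph{solution} on $[0,T]$ satisfies \eqref{EL} classically for $t>0$, has $U,\theta\in\X_T$ with $\theta$ bounded away from zero, and attains its data $(U_0,n_0,\theta_0)$ in $L^2_{\rm loc}$. The data are measured by
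\begin{gather*}
\|f\|_{\BMO^{-1}}=[e^{t\Delta}f]_{2,\infty},\qquad
\|f\|_{\mathcal M}=\sup_{x,R}R\Big(\fint_{B_R(x)}|f|^2\Big)^{1/2},\\
\osc_rf=\sup_x\Big(\fint_{B_r(x)}|f-f_{B_r(x)}|^2\Big)^{1/2},
\end{gather*}
where $f_B$ is the mean over $B$. Recall that $L^d\subset\mathcal M\subset\BMO^{-1}$.

\subsection{Well-posedness}
We compare the temperature with that of a motionless medium. Given a length $L\ge1$, let $\Theta$ be the solution, provided by Lemma \ref{lem:Theta}, of
\begin{equation}\label{Theta}
\partial_t\Theta=\Div(\Lambda(\Theta,\nu)\nabla\Theta),\qquad\Theta(0)=\theta_0,\qquad
\nu:=e^{L^2\Delta}n_0/|e^{L^2\Delta}n_0| .
\end{equation}

\begin{theorem}\label{thm1}
Let $d\ge2$, assume \eqref{H}, and let $I\subset(0,\infty)$ be any compact interval. There is $\delta>0$, and for each $L\ge1$ there are $\ee_0,\rho,C>0$, with the following property. Let $u_0$ be divergence free, $n_0:\RR^d\to\mathbb S^{d-1}$ Lipschitz and $\theta_0:\RR^d\to I$ measurable. Assume one of the following.
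\begin{itemize}
\item[(A)] $\osc_r\theta_0\le\delta$ for all $r\notin(1/L,L)$, and $\ee:=\|U_0\|_{L^\infty}+\|U_0\|_{\BMO^{-1}}\le\ee_0$.
\item[(B)] $K_1,\dots,K_4$ are constant, and $\ee:=\|U_0\|_{L^\infty}+\|U_0\|_{\mathcal M}\le\ee_0$.
\end{itemize}
Then \eqref{EL} has a global solution, and
\begin{equation}\label{bounds}
\begin{gathered}
\sup_{t>0}\sqrt{1+t}\,\|U(t)\|_{L^\infty}+[U]_{2,\infty}\le C\ee,\qquad \dist(\theta,I)\le C\ee^2,\\
\|U\|_{\X_1}+\|\theta-\Theta\|_{\X_1}\le C\ee<\rho .
\end{gathered}
\end{equation}
Any solution with the same data which satisfies $\|U\|_{\X_T}+\|\theta-\Theta\|_{\X_T}<\rho$ for some $T>0$ coincides with it for as long as it exists. On bounded time intervals, the map $(U_0,n_0,\theta_0)\mapsto(U,n,\theta)$ is Lipschitz for the $L^\infty$ norms.
\end{theorem}

\begin{remark}
Small data in \eqref{DLdata} satisfy (A) with $L=1$, although we do not track their Besov norms. The condition on $\theta_0$ in (A) also holds if $\theta_0$ is small in $\BMO$. For a suitable $L$ it holds for every continuous $\theta_0$ with a limit at infinity, of any amplitude. In (B) there is no condition on $\theta_0$ beyond its range, and the viscosities and conductivities remain arbitrary functions of $\theta$ subject to \eqref{H}.
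\end{remark}

\begin{remark}
A pointwise bound on $\nabla n_0$ is needed in general for the system to be parabolic, because the heat capacity is $1-\theta W_{\theta\theta}$. We do not know whether the smallness in $L^\infty$ can be removed from (B).
\end{remark}

\subsection{Ill-posedness}
One might hope that small data in $L^\infty\cap\BMO^{-1}$ suffice for all coefficients and all $\theta_0:\RR^d\to I$. This is false in two different ways.

\begin{theorem}\label{thm2}
Let $d\ge2$ and $0<\theta_-<\theta_+$. Each of the following holds for some smooth coefficients satisfying \eqref{H} and Parodi's relation, with $\Lambda=\Id$ and $W=\frac12K(\theta)|\nabla n|^2$.
\begin{itemize}
\item[(a)] The data $u_0=0$, $n_0=e_1$, $\theta_0=\theta_\pm$ for $\pm x_1>0$ have a continuum of solutions on a common time interval. All of them satisfy $\|U\|_{\X_T}+\|\theta-\Theta\|_{\X_T}\to0$ as $T\to0$.
\item[(b)] $K\equiv1$, and there are solutions on intervals $[0,T_j]$, regular up to $t=0$, with $\theta_-/2\le\theta_0^j\le2\theta_+$ and
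\[
\|U^j_0\|_{L^\infty}+\|U_0^j\|_{\BMO^{-1}}+\|\nabla\theta_0^j\|_{L^\infty}\to0,\qquad \sqrt{T_j}\,\|U^j(T_j)\|_{L^\infty}\to\infty .
\]
\end{itemize}
\end{theorem}

By (a), the assumption on the Frank coefficients cannot be dropped from (B). By (b), $\mathcal M$ cannot be replaced there by $\BMO^{-1}$. Either part shows that the oscillation condition cannot be dropped from (A).

Several tools are borrowed. Carleson-type norms come from \cite{KT,W}, and related norms are used for quasilinear equations in \cite{KL,AB}. Morrey data and uniformly local energy estimates are classical for the Navier--Stokes equations \cite{K,LR}. The correction of $W$ by a null Lagrangian is from \cite{HKL}. Deducing non-uniqueness from an unstable self-similar profile is the strategy of Jia and \v Sver\'ak \cite{JS}, see also \cite{ABC}, and we use high-order approximate solutions as Grenier does in \cite{G}.

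Section \ref{s:structure} rewrites the system, and Section \ref{s:linear} contains the linear estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s:wp} and \ref{s:ill}.

\section{The structure of the system}\label{s:structure}

Temperatures now range over a fixed compact interval, on which the constants $c,C$ may depend. We write $z=(\theta,n)$. We set $\kappa=0$ if the $K_i$ are constant and $\kappa=1$ otherwise.

\subsection{The Frank energy}
Fix a constant $0<k_0\le\min(k_s,k_t,k_b)$ and let
\[
\tilde W=W-\tfrac12(K_1+K_4-k_0)\big(\tr(Q^2)-(\tr Q)^2\big).
\]
If $PQ=Q$ and $B=QP$, then
\[
2\tilde W=k_0|Q|^2+(k_s-k_0)(\tr B)^2+(k_t-k_0)(|B|^2-\tr(B^2))+(k_b-k_0)|Qn|^2\ge k_0|Q|^2 .
\]
Hence $\sK(z)Q:Q=2\tilde W(z,PQ)+|Q^Tn|^2$ defines a symmetric positive definite tensor on all matrices. Put $(\sK\nabla^2m)_i=\sK_{ij,hl}\partial_j\partial_lm_h$.

The term $\tr(Q^2)-(\tr Q)^2$ contributes no second derivatives to $\Div W_Q$, and $n\cdot\partial_j\partial_ln=-\partial_jn\cdot\partial_ln$ when $|n|=1$. Therefore
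\begin{equation}\label{mol}
P(\Div W_Q-W_n)=P\sK\nabla^2n+\sJ(z)[\nabla\theta,\nabla n]+\mathsf B_0(z)[\nabla n,\nabla n],
\end{equation}
where $\sJ,\mathsf B_0$ are bilinear with values in $n^\perp$, and $\sJ=0$ if $\kappa=0$.

For $n$ near the sphere, we evaluate all coefficients at $n/|n|$. Let $f$ be the right-hand side of \eqref{mol} plus $|n|^{-2}(n\cdot\Delta n+|\nabla n|^2)n$. The added term vanishes for unit fields. Since $(\Id-P)\sK\nabla^2n=(\Id-P)\Delta n$, we have
\begin{equation}\label{f}
f=\sK\nabla^2n+\sJ[\nabla\theta,\nabla n]+\mathsf B[\nabla n,\nabla n],\qquad n\cdot f=\tfrac12\Delta|n|^2,
\end{equation}
with another bilinear map $\mathsf B(z)$.

\subsection{The dissipation and the scaling}
Note that \eqref{H} gives $\gamma_1>0$. For a traceless matrix $G=D+\Omega$ and $f\in\RR^d$, define $N$ by $\gamma_1N+\gamma_2PDn=Pf$, and set
\[
\sS(z)[G,f]=\sigma^L,\qquad \sR(z)[G,f]=N+\Omega n+(\Id-P)f .
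\]
These maps are linear in $(G,f)$. From $\sigma^L:\Omega=-g\cdot\Omega n$ and \eqref{H},
\begin{equation}\label{coer}
\sS:G+\sR\cdot f=\mathcal D+|(\Id-P)f|^2\ge c(|D|^2+|f|^2).
\end{equation}
This inequality takes the place of the large viscosity in \cite{DL}.

For $\varsigma\in(0,1]$, put $e=\theta+\varsigma(W-\theta W_\theta)$ and consider
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tu&=\PP\Div(\sS[\nabla u,f]+\sigma^E-u\otimes u),\\
\partial_tn&=\sR[\nabla u,f]-u\cdot\nabla n,\\
\partial_te&=\Div(\Lambda\nabla\theta-eu+\varsigma W_Q^T\sR)+\varsigma(\sS+\sigma^E):\nabla u .
\end{aligned}\right.
\end{equation}
By \eqref{f}, $(\partial_t+u\cdot\nabla-\Delta)|n|^2=0$, so bounded solutions preserve $|n|=1$. For $\varsigma=1$ and unit data, \eqref{sys} is thus equivalent to \eqref{EL}. The rescaling
\begin{equation}\label{scal}
(u,n,\theta)\mapsto(\lambda u,n,\theta)(\lambda^2t,\lambda x),\qquad\lambda\ge1,
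\end{equation}
only replaces $\varsigma$ by $\varsigma\lambda^{-2}$. It preserves $\|U_0\|_{\BMO^{-1}}$ and $\|U_0\|_{\mathcal M}$. All estimates below are uniform in $\varsigma$.

\section{Regularizing effects}\label{s:linear}

In this section $T\le1$.

\subsection{Products, interpolation and pressure}
Since $H^k(B_1)$ is an algebra embedded in $C^4$,
\[
\langle fg\rangle\le C\langle f\rangle\langle g\rangle,\qquad t^{j/2}|\nabla^jf|\le C\langle f\rangle\quad(j\le4).
\]
So $\Bb$ is an algebra, $\Bb\cdot\Cc^p\subset\Cc^p$, $\Cc^2\cdot\Cc^2\subset\Cc^1$ and $\Bb\subset\Cc^2$. Composition with a smooth function is Lipschitz on bounded subsets of $\Bb$. Set
\[
|f|_*=\sup_{x,\ t\le R^2\le T}R^{-d/2}\|f(t)\|_{L^2(B_R(x))},\qquad
A_j(f)=|t^{j/2}\nabla^jf|_*+[t^{j/2}\nabla^{j+1}f]_2 .
\]
Fubini's theorem and a covering give the first relation below. Averaging over small balls gives the second, for every $\gamma>0$:
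\begin{equation}\label{interp}
\|f\|_\X\simeq\sum_{j\le k}A_j(f),\qquad \|f\|_\infty\le\gamma\|f\|_\Bb+C_\gamma|f|_* .
\end{equation}

If $\nabla\pi=(\Id-\PP)\Div\sigma$, then for a suitable $c(t)$ and any time interval $J$,
\begin{equation}\label{press}
\|\pi-c(t)\|_{L^2(J\times B_{2R}(x))}\le C\sup_{x'}\|\sigma\|_{L^2(J\times B_R(x'))}.
\end{equation}
The same holds at a fixed time. Indeed, the part of $\sigma$ in $B_{4R}(x)$ is handled by the $L^2$ bound for Riesz transforms. For the rest, subtract the value of the kernel at $x$; the difference is $O(R|x-x'|^{-d-1})$.

We shall also use the weight $\omega(x')=\exp\big(-(1+|x'-x|^2/R^2)^{1/2}\big)$ attached to a ball $B_R(x)$. Means over balls of radius $R$ whose centres are at most $R$ apart differ by at most $C\osc_R$. Chaining such balls gives
\begin{equation}\label{chain}
\int|\theta_0-(\theta_0)_{B_R(x)}|^2\omega\le CR^d(\osc_R\theta_0)^2 .
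\end{equation}

\subsection{The temperature equation}
The coefficient $b$ in the next lemma is not assumed to be small.

\begin{lemma}\label{lem:heat}
Let $A$ be symmetric and uniformly elliptic, and let $b\in\Cc^2$. Assume both are smooth for $t>0$, with $t^{j/2}|\nabla^jA|+t^{(j+1)/2}|\nabla^jb|\le C_j$ for all $j$. For $w_0\in L^\infty$, $H\in\Cc^2$ and $h\in\Cc^1$, the problem
\[
\partial_tw=\Div(A\nabla w+bw+H)+h,\qquad w(0)=w_0,
\]
has a unique solution in $\X$, and $\|w\|_\X\le C\mathsf d$, where $\mathsf d=\|w_0\|_\infty+\|H\|_{\Cc^2}+\|h\|_{\Cc^1}$.
\end{lemma}

\begin{proof}
Let $w\in\X$ be a solution. As $w$ is bounded, the energy identity for differences of its spatial mollifications shows that $w\in C([0,T];L^2_{\rm loc})$.

Let $\zeta$ be a standard cut-off between $B_R(x)$ and $B_{2R}(x)$. Differentiate the equation $j\le k$ times and test with $t^j\zeta^2\nabla^jw$. The derivative of $t^j$, and the commutators in which $w$ is differentiated, are controlled by $A_i(w)$ with $i<j$. The term $w\nabla^jb$ is controlled by $\|b\|_{\Cc^2}\|w\|_\infty$. For $j\ge1$ there is no contribution from $t=0$, because $t^{j-1}|\nabla^jw|^2$ is locally integrable. We obtain
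\[
A_j(w)^2\le C\Big(\|w\|_\infty^2+\sum_{i<j}A_i(w)^2+\|H\|_{\Cc^2}^2+\|h\|_{\Cc^1}\|w\|_\Bb\Big).
\]
Hence $\|w\|_\X\le C(\|w\|_\infty+\mathsf d)$.

To bound $\|w\|_\infty$, fix $(t,x)$ and put $R=\sqrt t$. Let $\varphi\ge0$ be a smooth bump of integral one, supported in $B_{\gamma R}(x)$, with $\|\varphi\|_\infty\le C(\gamma R)^{-d}$. Solve the adjoint problem
\[
-\partial_s\phi=\Div(A\nabla\phi)-b\cdot\nabla\phi\quad(0<s<t),\qquad\phi(t)=\varphi .
\]
In non-divergence form its drift is $O(s^{-1/2})$. So $\exp(C(\sqrt t-\sqrt s)/R)\,\omega$ is a supersolution, and $0\le\phi\le C\|\varphi\|_\infty\omega$. The local energy estimate then gives
\[
\|\nabla\phi\|_{L^2(\Tt_R(x'))}\le C(1+[b]_2)\|\varphi\|_\infty\,\omega(x')R^{d/2}.
\]
Let $\tau\to0$ in $\int w(t)\varphi=\int w(\tau)\phi(\tau)+\int_\tau^t\!\int(h\phi-H\cdot\nabla\phi)$ and sum over a lattice of balls. This yields $|\int w(t)\varphi|\le C\gamma^{-d}\mathsf d$. Thus $\|w\|_\infty\le C\gamma\|w\|_\Bb+C\gamma^{-d}\mathsf d$, and a small $\gamma$ proves the estimate and uniqueness.

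For $(A,b)=(\Id,0)$, mollify the data in $x$. Duhamel's formula gives a solution with bounded spatial derivatives, and the estimate lets us pass to the weak limit. The estimate is uniform along the segment from $(\Id,0)$ to $(A,b)$, so the method of continuity gives existence in general.
\end{proof}

\begin{lemma}\label{lem:Theta}
Let $\theta_0:\RR^d\to I$ be measurable and let $\nu(x)$ be a unit field with $|\nabla^j\nu|\le C_j$ for all $j$. The equation in \eqref{Theta} has a unique solution on $[0,1]$ with values in $I$ such that $\|\Theta\|_{\X_1}\le C$ and $t^{j/2}|\nabla^j\Theta|\le C_j'$ for all $j$. The map $(\theta_0,\nu)\mapsto\Theta$ is Lipschitz from $L^\infty\times\Bb$ to $\X_1$, and
\begin{equation}\label{Carl}
[\nabla\Theta]_{2,T}\le C\sup_{r\le\sqrt T}\osc_r\theta_0 .
\end{equation}
\end{lemma}

\begin{proof}
For mollified data, this uniformly parabolic scalar equation has a smooth solution with values in $I$ \cite[Ch.~V]{LSU}. The interior De Giorgi--Nash and Schauder estimates on cylinders of radius $\sqrt t/2$ give the pointwise bounds, uniformly in the mollification. Lemma \ref{lem:heat} with $b=0$ gives the bound in $\X_1$, and we pass to the limit.

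The difference of two solutions satisfies the equation of Lemma \ref{lem:heat} with
\[
A=\Lambda(\Theta,\nu),\quad b=\int_0^1\Lambda_\theta(s\Theta+(1-s)\Theta',\nu)\,ds\,\nabla\Theta',\quad H=(\Lambda(\Theta',\nu)-\Lambda(\Theta',\nu'))\nabla\Theta' .
\]
This proves uniqueness and Lipschitz dependence. For \eqref{Carl}, test with $(\Theta-(\theta_0)_{B_R(x)})\omega$ on $(0,R^2)$ and use \eqref{chain}.
\end{proof}

\subsection{The balance of linear and angular momentum}
Evaluate all coefficients at $(\Theta,\nu)$ and consider
\begin{equation}\label{lin}
\partial_tv=\PP\Div(\sS[\nabla v,f]+F),\qquad\partial_tm=\sR[\nabla v,f]+G,\qquad f=\sK\nabla^2m+\sJ[\nabla\Theta,\nabla m].
\end{equation}

\begin{lemma}\label{lem:mech}
There is $\delta_0>0$ with the following property. Suppose that, for some $r_0\in(0,1]$,
\begin{equation}\label{small}
\kappa\osc_r\theta_0\le\delta_0\qquad\text{for all }r\le r_0 .
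\end{equation}
For divergence free $v_0\in L^\infty$, $m_0\in W^{1,\infty}$ and $F,G\in\Cc^2$, system \eqref{lin} has a unique solution with $(v,m,\nabla m)\in\X_T$, and
\[
\|(v,m,\nabla m)\|_{\X_T}\le C(r_0)\,\mathsf d,\qquad \mathsf d=\|(v_0,m_0,\nabla m_0)\|_\infty+\|(F,G)\|_{\Cc^2}.
\]
If $T\le r_0^2$, the constant does not depend on $r_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: local energy.} Let $V=(v,\nabla m)\in\X$ come from a solution, and let $\zeta$ be as above. Then
\begin{align*}
\frac12\frac{d}{dt}\int\zeta^2(|v|^2+\sK\nabla m:\nabla m)={}&-\int(\sS+F):\nabla(\zeta^2v)-\int(\sR+G)\cdot\Div(\zeta^2\sK\nabla m)\\
&+\int(\pi-c(t))\,v\cdot\nabla\zeta^2+\frac12\int\zeta^2\partial_t\Theta\;\sK_\theta\nabla m:\nabla m .
\end{align*}
Write $\mathsf e=(\kappa|\nabla\Theta|+R^{-1})|V|$. We have $\Div(\sK\nabla m)=f+O(\mathsf e)$. By \eqref{coer}, the leading part of the right-hand side is at most $-c\int\zeta^2(|\nabla v+\nabla v^T|^2+|f|^2)$.

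Two integrations by parts in $\int\zeta^2\sK\nabla^2m\cdot\Delta m$ give $\sum_l\int\zeta^2\sK\nabla\partial_lm:\nabla\partial_lm$, up to $O(\int\zeta\,\mathsf e|\nabla^2m|)$. Together with Korn's inequality for $\zeta v$, this shows
\[
\int\zeta^2|\nabla V|^2\le C\int\zeta^2(|\nabla v+\nabla v^T|^2+|f|^2)+C\int_{B_{2R}}\mathsf e^2 .
\]
The term with $\partial_t\Theta$ vanishes if $\kappa=0$. Otherwise we insert \eqref{Theta} and integrate by parts, which bounds it by $C\int_{B_{2R}}(\zeta\,\mathsf e|\nabla V|+\mathsf e^2)$.

Now integrate in time, use \eqref{press}, take the supremum over the centres and absorb the terms containing $\nabla V$. With $\|\cdot\|_t=\sup_x\|\cdot\|_{L^2((0,t)\times B_R(x))}$, we find for $t\le R^2$
\begin{equation}\label{basic}
\sup_x\|V(t)\|_{L^2(B_R(x))}^2+\|\nabla V\|_t^2\le C\big(R^d\|V_0\|_\infty^2+\|(F,G)\|_t^2+\|\mathsf e\|_t^2\big).
\end{equation}
Gronwall's lemma removes the term $R^{-1}|V|$, and gives
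\begin{equation}\label{A0}
A_0(V)\le C\big(\mathsf d+\kappa[\nabla\Theta]_2\|V\|_\infty\big).
\end{equation}

\emph{Step 2: derivatives.} Repeat Step 1 for derivatives of order $1\le j\le k$, with the weight $t^j$. Since $|\nabla^i\Theta|\le Ct^{-i/2}$, the weighted new sources are bounded by
\[
C\Big(t^{j/2}|\nabla^j(F,G)|+t^{j/2}|\nabla^j(\sJ\nabla\Theta)||V|+\sum_{i<j}t^{i/2}|\nabla^i(\sJ\nabla\Theta)||V|+\sum_{i<j}t^{i/2}|\nabla^{i+1}V|\Big).
\]
The last sum also controls $t^{j/2}|\nabla\Theta||\nabla^jV|$ and the derivative of the weight. As $\nabla\Theta\in\Cc^2$, we get $A_j(V)\le C(\mathsf d+\|V\|_\infty+\sum_{i<j}A_i(V))$. By \eqref{interp},
\begin{equation}\label{top}
\|V\|_\X\le C(\mathsf d+|V|_*).
\end{equation}
No smallness has been used so far.

\emph{Step 3: conclusion.} For $T\le r_0^2$, combine \eqref{A0}, \eqref{top} and \eqref{Carl}. If $\delta_0$ is small, $\|V\|_\X\le C\mathsf d$. For larger $T$ it follows that $|\nabla\Theta||V|\le C\mathsf d|\nabla\Theta|+Cr_0^{-1}|V|$. Then \eqref{basic} and Gronwall's lemma give $|V|_*\le C(r_0)\mathsf d$, and \eqref{top} applies. Averaging over balls of radius $\sqrt T$ gives
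\begin{equation}\label{m}
\|m\|_\X\le C(\|m_0\|_\infty+\|\nabla m\|_\Bb+[\partial_tm]_2),
\end{equation}
which completes the estimate.

Finally, join $(\sS,\sR,\sK,\sJ)$ by a segment to $(\nabla v+\nabla v^T,f,\Id,0)$. Coercivity, and hence the estimate, is uniform along it. At the endpoint $v$ and $m$ solve heat equations, so existence follows as in Lemma \ref{lem:heat}.
\end{proof}

\section{Well-posedness}\label{s:wp}

\subsection{Sketch of the proof}
We first solve \eqref{sys} on $[0,1]$ by a contraction around $(0,\nu,\Theta)$. We then rescale and restart at dyadic times. The heating produced at time $t$ carries a factor $1/t$, so its total effect on the range of $\theta$ is summable. Continuation is thereby reduced to a bound on $[U]_2$. In case (B) this bound comes from the mechanical energy. In case (A) it comes from freezing the coefficients on each cylinder $\Tt_R(x)$.

\subsection{Solutions on a unit interval}
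Here $\nu$ and $\Theta$ are defined by \eqref{Theta} with $L=1$.

\begin{prop}\label{prop:loc}
Let $\theta_0:\RR^d\to I$ satisfy \eqref{small}, let $\Div u_0=0$ and $|n_0|=1$. If $\epsilon=\|U_0\|_\infty$ is small enough, depending on $I$ and $r_0$, then \eqref{sys} has a solution on $[0,1]$ with
\[
\|U\|_{\X_1}+\|\theta-\Theta\|_{\X_1}\le C(r_0)\epsilon\le1,\qquad
\dist\big(\theta,[\inf\theta_0,\sup\theta_0]\big)\le C(r_0)\varsigma\epsilon^2 .
\]
The map $(U_0,n_0,\theta_0)\mapsto(U,n,\theta)$ is Lipschitz from $L^\infty$ to $\X_1$.
\end{prop}

\begin{proof}
We have $|n_0-\nu|\le C\epsilon$ and $|\nabla^j\nu|\le C_j\epsilon$ for $j\ge1$. For small $|\nabla n|$, the implicit function theorem gives
\[
\theta=e+\varsigma\,\Xi(e,n,\nabla n),
\]
where $\Xi$ is smooth, uniformly in $\varsigma$, and vanishes to second order at $\nabla n=0$.

Put $n=\nu+m$, $e=\Theta+w$ and $y=(u,m,\nabla m,w)$, so that $\|y(0)\|_\infty\le C\epsilon$. Then \eqref{sys} becomes \eqref{lin} for $(u,m)$, together with
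\[
\partial_tw=\Div\big(\Lambda\nabla w+w\Lambda_\theta\nabla\Theta+(m\cdot\partial_n\Lambda)\nabla\Theta-\Theta u+H\big)+h,
\]
with coefficients evaluated at $(\Theta,\nu)$. The linear part is triangular, so Lemmas \ref{lem:mech} and \ref{lem:heat} invert it.

By Taylor's formula, $F,G,H$ are finite sums of terms $\Phi\,a\,a'$. Here $\Phi$ is a smooth function of $(\Theta,\nu,\nabla\nu,y)$, and $a,a'$ are components of
\[
y\ \text{ and }\ (y,\nabla y,y\otimes\nabla\Theta),\qquad\text{or of}\qquad(\nabla\nu,\nabla^2\nu)\ \text{ and }\ (1,\nabla\Theta,\nabla y).
\]
The source $h=\varsigma(\sS+\sigma^E):\nabla u$ is a product of two factors of size $O(\epsilon+\|y\|_\X)$ in $\Cc^2$. By the product rules, $y\mapsto(F,G,H,h)\in(\Cc^2)^3\times\Cc^1$ has norm at most $C\epsilon$ at $y=0$. Its Lipschitz constant on a small ball of radius $\varrho$ in $\X$ is at most $C(\epsilon+\varrho)$. The contraction principle gives a solution with $\|y\|_\X\le C(r_0)\epsilon$.

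For $t\ge\tau>0$, the fields $U,\theta$ have four bounded spatial derivatives. The equations then bound $\partial_t(U,e)$, and the solution is classical. The constraint $|n|=1$ was checked after \eqref{sys}.

The fixed point is Lipschitz in $y(0)$. By Lemma \ref{lem:Theta}, the solution for nearby data lies in the same ball around $(0,\nu,\Theta)$. This gives Lipschitz dependence for nearby data. For distant data it follows from boundedness.

Finally, $e$ satisfies
\begin{equation}\label{e}
\partial_te+\Div(eu-\Lambda(z)\nabla e)=\Div\tilde H+h,\qquad\tilde H=\varsigma(W_Q^T\dot n+\Lambda\nabla\Xi),
\end{equation}
with $\|\tilde H\|_{\Cc^2}+\|h\|_{\Cc^1}\le C\varsigma\|U\|_\X^2$. Both $u$ and $\Lambda(z)-\Lambda(\Theta,\nu)$ are small in $\Bb$. Lemma \ref{lem:heat} and a Neumann series therefore give a solution of the linear equation \eqref{e} with zero data and size $C(r_0)\varsigma\epsilon^2$. Its difference with $e$ obeys the maximum principle. Since $|e-\theta|\le C\varsigma|U|^2$, the bound on the range follows.
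\end{proof}

\subsection{Uniqueness}\label{ss:uniq}
For $T\le r_0^2$ the linear constants do not depend on $r_0$. The contraction estimate and \eqref{m} thus provide $\rho_0>0$, depending only on the temperature interval, such that there is at most one solution on $[0,T]$ with
\begin{equation}\label{class}
\|U\|_{\X_T}+\|\theta-\Theta\|_{\X_T}\le\rho_0 .
\end{equation}

Suppose next that two solutions agree at a time $t_0>0$ at which $\|U(t_0)\|_\infty\le c\rho_0$. We claim that they agree a little longer. Take $t_0$ as the initial time. The new initial temperature has four bounded derivatives, so \eqref{small} holds for some $r_0$. For the new background, Schauder estimates give $\|\Theta-\theta(t_0)\|_{\X_T}\to0$ as $T\to0$.

For either solution, $U$, $n$ and $e$ are Lipschitz in time near $t_0$, uniformly in $x$. So is $\theta$, which is continuous and therefore stays on the branch $e+\varsigma\Xi$. In the new time variable, Sobolev's inequality gives, for $Z=(U,\theta)$,
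\[
\langle Z-Z(0)\rangle\le C\sqrt t,\qquad\langle\nabla Z\rangle(t,x)\le C+Ct^{(k-d/2)/2}\|\nabla^{k+1}Z(t)\|_{L^2(B_1(x))}.
\]
In the same way $\|\nabla\Theta\|_{\Cc^2}\to0$, and only this and the $\Bb$-part of the convergence of $\Theta$ are needed. The left-hand side of \eqref{class} is therefore at most $C\|U(t_0)\|_\infty+o(1)$ as $T\to0$, which proves the claim.

By continuity in time, the uniqueness assertion of Theorem \ref{thm1} follows once \eqref{bounds} is proved.

\subsection{Continuation}
Apply \eqref{scal} with $\lambda=L$, and take $\delta\le\delta_0$. Then \eqref{small} holds with $r_0=L^{-2}$. In case (A) we also have $\osc_r\theta_0\le\delta$ for all $r\ge1$. Proposition \ref{prop:loc} gives a solution on $[0,1]$ with
\[
\|U\|_{\X_1}+\|\theta-\Theta\|_{\X_1}\le\ee',\qquad\dist(\theta,I)\le\ee'^2,\qquad\ee':=C(L)\ee\ge\ee .
\]
From now on no constant depends on $L$. Fix a compact interval $I'\subset(0,\infty)$ with $I$ in its interior, and put
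\[
M(T)=\sup_{t\le T}\sqrt{1+t}\,\|U(t)\|_\infty,\qquad\Ee(T)=M(T)+[U]_{2,T}.
\]
Let $\ee_1$ be a small constant, and let $\ee'$ be much smaller than $\ee_1$.

At the times $t_j=2^j$, $j\ge-1$, we rescale with $\lambda^2=3t_j$ and apply Proposition \ref{prop:loc} for $I'$. This produces a solution on $[t_j,4t_j]$, which agrees with the previous ones by Section \ref{ss:uniq}. The restart is possible as long as $\Ee(t_j)\le\ee_1$, for three reasons.
\begin{itemize}
\item The rescaled $U(t_j)$ has size at most $C\ee_1$.
\item The bound $\|\theta\|_{\X_1}\le\|\Theta\|_{\X_1}+1$ of the preceding step does not involve $r_0$. So the rescaled $\theta(t_j)$ has a fixed Lipschitz constant, and \eqref{small} holds with a fixed $r_0$.
\item The step from $t_j$ enlarges the range of $\theta$ by at most $C2^{-j}M(t_j)^2$. So $\theta$ stays in $I'$.
\end{itemize}
With $T=4t_j$ we obtain $\Ee:=\Ee(T)\le C\ee_1$ and, writing $M=M(T)$, for $1\le t\le T$
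\begin{equation}\label{der}
t|\nabla U|+t^{3/2}|\partial_tU|\le CM,\qquad\sqrt t|\nabla\theta|+t|\nabla^2\theta|\le C,\qquad\dist(\theta,I)\le\ee'^2+CM^2 .
\end{equation}

For $t\ge2$, average $U$ over $(t-\gamma^2t,t)\times B_{\gamma\sqrt t}(x)$. This gives $\sqrt t|U(t,x)|\le C\gamma M+C_\gamma[U]_2$. Since $M(2)\le C\ee'$,
\begin{equation}\label{M}
\Ee\le C(\ee'+[U]_{2,T}).
\end{equation}
It remains to prove
\begin{equation}\label{goal}
[U]_{2,T}\le C\ee' .
\end{equation}
Indeed, then $\Ee(4t_j)\le C\ee'\le\ee_1$, the construction never stops, and \eqref{bounds} follows. Lipschitz dependence on a bounded interval follows from finitely many applications of Proposition \ref{prop:loc}.

\subsection{Constant Frank coefficients}
Assume (B). Then $W-\tilde W$ is a null Lagrangian. Replacing $W$ by $\tilde W$ leaves the director equation unchanged and alters $\Div\sigma^E$ by a gradient. The energy $E=\frac12|u|^2+\tilde W\simeq|U|^2$ thus satisfies
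\[
\partial_tE+\mathcal D=\Div\big((\tilde\sigma^E+\sigma^L)^Tu+\tilde W_Q^T\dot n-Eu-\pi u\big).
\]
Apart from the pressure, the flux is bounded by $C|U|(|\nabla u|+|N|)+Ct^{-1/2}|U|^2$. For $t\le R^2\le T$ set
\[
a(t)=\sup_{x,\ s\le t}\int_{B_R(x)}|U(s)|^2,\qquad b(t)=\sup_x\int_0^t\!\!\int_{B_R(x)}(|\nabla u|^2+|N|^2)<\infty .
\]
Test with $\zeta^2$, and use \eqref{H} and Korn's inequality. Apply \eqref{press} on $(0,t)$ to the pressure generated by $\sigma^L$, and at each fixed time to that generated by $\tilde\sigma^E-u\otimes u$. The result is
\[
a(t)+b(t)\le CR^{d-2}\|U_0\|_{\mathcal M}^2+\tfrac12b(t)+C\int_0^t\big(R^{-2}+R^{-1}s^{-1/2}\big)a(s)\,ds .
\]
Hence $a(R^2)\le CR^{d-2}\ee^2$, which implies \eqref{goal}.

\subsection{Data in $\BMO^{-1}$}
Assume (A). Let $\varphi$ be a standard mollifier supported in $B_1$, and $\varphi_t=t^{-d/2}\varphi(\cdot/\sqrt t)$. We denote by $\eta\ge\delta+\ee_1$ quantities which tend to zero with $\delta+\ee_1$, uniformly in $T$.

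\emph{Step 1: the temperature.} In \eqref{e} we have $|\tilde H|^2+|h|\le C\ee_1^2t^{-2}$ for $t\ge1$, by \eqref{der}. On $[0,1]$ we have $[\tilde H]_{2,1}^2+[h]_{1,1}\le C\ee_1^2$. For $1\le R\le\sqrt T$, let $\bar\theta=(\theta_0)_{B_R(x)}$ and test \eqref{e} with $(e-\bar\theta)\omega$. Since $e$ is bounded and $|u|\le Ct^{-1/2}$, Gronwall's lemma and \eqref{chain} give
\[
\sup_{t\le R^2}\int|e-\bar\theta|^2\omega+\int_0^{R^2}\!\!\!\int|\nabla e|^2\omega\le C(\delta^2+\ee_1^2)R^d .
\]
For $t\ge1$ we also have $|e-\theta|+\sqrt t|\nabla(e-\theta)|\le C\ee_1^2/t$. Take $R=\sqrt t$ and interpolate with the bound on $\nabla^2\theta$ in \eqref{der}. We conclude that
\begin{equation}\label{temp}
|\theta(t)-\varphi_t*\theta_0|+\sqrt t|\nabla\theta(t)|\le\eta\quad(1\le t\le T),\qquad[\mathbf 1_{t\ge1}\nabla\theta]_2\le\eta .
\end{equation}

\emph{Step 2: the lower order terms.} Put $\DD(\sigma,r)=(\PP\Div\sigma,\nabla r)$, and define $\sA_j$ by $\sA_j(z)\partial_jU=(\sS,\sR)[\nabla u,\sK\nabla^2n]$. The first two equations of \eqref{sys} give
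\[
\partial_tU=\DD\big(\partial_j(\sA_j(z)U)+Y\big),\qquad|Y|\le C(|\nabla\theta|+|U|)|U|,
\]
and $\partial_tn$ is the second component of $\partial_j(\sA_jU)+Y$. Splitting at $t=1$ and using \eqref{temp},
\[
\|Y\|_{\mathcal Y}:=\|tY\|_\infty+[Y]_1\le C(\ee'+\eta\Ee).
\]
The estimates of \cite[Section 3]{KT} and \cite[Section 3]{W} state that $V=e^{t\Delta}U_0+\int_0^te^{(t-s)\Delta}\DD Y\,ds$ satisfies $[V]_2\le C(\|U_0\|_{\BMO^{-1}}+\|Y\|_{\mathcal Y})$. Hence
\begin{equation}\label{V}
[V]_2\le C(\ee'+\eta\Ee).
\end{equation}
Testing the equation for $n$ with $\varphi_t(x-\cdot)$ on $(0,t)$ gives $|\varphi_t*(n(t)-n_0)|\le C([U]_2+[Y]_1)$. Together with $\sqrt t|\nabla n|\le M$ and \eqref{temp}, this shows
\begin{equation}\label{z}
|z(t)-\varphi_t*z_0|\le C\eta\qquad(1\le t\le T).
\end{equation}

\emph{Step 3: freezing the coefficients.} Fix $x$, a radius $R\in[1,\sqrt T]$ and $\Gamma\ge4$. Recall that $\|n_0\|_\BMO\le C\|\nabla n_0\|_{\BMO^{-1}}$. So there is $\bar z\in I\times\mathbb S^{d-1}$ with
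\[
\|z_0-\bar z\|_{L^2(B_{2\Gamma R}(x))}\le C\eta(\Gamma R)^{d/2}.
\]
Carleson's embedding theorem \cite[Ch.~II, \S2]{St} states that $\|(\varphi_t*\psi)U\|_{L^2((0,T)\times\RR^d)}\le C[U]_2\|\psi\|_{L^2}$. We apply it to $\psi=(z_0-\bar z)\mathbf 1_{B_{2\Gamma R}(x)}$. Using \eqref{z} for $t\ge1$ and $|U|\le C\ee'$ for $t\le1$, we get
\begin{equation}\label{freeze}
\big\||z-\bar z|U\big\|_{L^2((0,R^2)\times B_{\Gamma R}(x))}\le C(\Gamma R)^{d/2}(\ee'+\eta\Ee).
\end{equation}

Let $\Ll=\DD\sA_j(\bar z)\partial_j$. The first component of $V=(V_1,V_2)$ is divergence free and the second is a gradient, so $\Delta V=\DD(\nabla V_1,\Div V_2)$. Thus $Z=U-V$ solves
\[
\partial_tZ-\Ll Z=\DD\partial_jG_j,\qquad Z(0)=0,\qquad|G|\le C(|z-\bar z||U|+|V|).
\]
The range of the symbol $\DD(\xi)$ is $\{(a,b\otimes\xi):a\cdot\xi=0\}$. It is invariant under $\Ll(\xi)$ and depends smoothly on $\xi/|\xi|$. On it, \eqref{coer} shows that the energy $|a|^2+\sK(b\otimes\xi):\overline{b\otimes\xi}$ decays at rate at least $c|\xi|^2$. By homogeneity, the symbol $\hat{\mathsf k}_j=e^{t\Ll(\xi)}\DD(\xi)i\xi_j$ satisfies
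\[
|\partial_\xi^\beta\hat{\mathsf k}_j|\le C_\beta|\xi|^{2-|\beta|}e^{-ct|\xi|^2}.
\]
Hence $G\mapsto\int_0^t\mathsf k_j(t-s)*G_j(s)\,ds$ is bounded on $L^2_{t,x}$, and $|\mathsf k_j(t,x')|\le C|x'|^{-d-2}$. This Duhamel integral equals $Z$: the two agree on each dyadic frequency block, and the low-frequency cut-offs of both tend to zero.

Split $G$ at $|x'-x|=\Gamma R$. For the near part we use the $L^2$ bound, \eqref{V} and \eqref{freeze}. Summing the kernel bound over a lattice of balls of radius $R$, the far part contributes at most $C\Gamma^{-2}R^{-1}[G]_2$ at each point of $\Tt_R(x)$. Therefore
\[
R^{-d/2}\|U\|_{L^2(\Tt_R(x))}\le C\Gamma^{d/2}(\ee'+\eta\Ee)+C\Gamma^{-2}\Ee .
\]
For $R\le1$ the left-hand side is at most $C\ee'$. Take the supremum and use \eqref{M}. Choosing first $\Gamma$ large, and then $\delta$ and $\ee_1$ small, we obtain \eqref{goal}. Finally we choose $\ee_0$ so that $C\ee'\le\ee_1$. Theorem \ref{thm1} is proved.\qed

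\section{Ill-posedness}\label{s:ill}

\subsection{Shear flows}
Let $\mu,\beta,K$ be smooth positive functions of $\theta$. Take
\[
\alpha_4=2\mu,\qquad\alpha_3=-\alpha_2=\frac1{2\beta},\qquad K_1=K,\qquad\lambda_1=1,
\]
and all other coefficients zero. Then $\mathcal D=2\mu|D|^2+|N|^2/\beta$, so \eqref{H} holds. Parodi's relation $\alpha_2+\alpha_3=\alpha_6-\alpha_5$ holds as well.

Write $x$ for $x_1$, and let $u=v(t,x)e_2$, $n=\cos\phi(t,x)\,e_1+\sin\phi(t,x)\,e_2$ and $\theta=\theta(t,x)$. Put
\[
q=\phi_x,\qquad p=Kq,\qquad E=\theta+\tfrac12v^2+\tfrac12(K-\theta K')q^2 .
\]
With $n^\perp=\partial_\phi n$ we have $N=(\phi_t-v_x/2)n^\perp$. The director equation is $g=p_xn^\perp$, and then $\sigma^L_{21}=\mu v_x-p_x/2$. So \eqref{EL} reduces exactly to
\begin{equation}\label{1d}
\begin{gathered}
v_t=(\mu v_x-\tfrac12p_x)_x,\qquad\phi_t=\tfrac12v_x+\beta p_x,\\
E_t=\big(\theta_x+v(\mu v_x-\tfrac12p_x)+p(\tfrac12v_x+\beta p_x)\big)_x .
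\end{gathered}
\end{equation}
The step from $\theta_-$ to $\theta_+$ gives the solution $v=\phi=0$, $\theta=\Theta(\xi)$, where $\xi=x/\sqrt t$ and $\Theta$ is the increasing error function profile. Any smooth function of $\xi$ which is constant near $\pm\infty$ is a smooth function of $\Theta$. We may therefore prescribe $\mu,\beta,K$ as functions of $\xi$.

Solutions $(t^{s-1/2}\psi'(\xi),t^s\phi(\xi))$ of the linearized equations for $(v,\phi)$ correspond to solutions of
\begin{equation}\label{ode}
s\psi-\tfrac\xi2\psi'=\mu\psi''-b(K\phi')',\qquad s\phi-\tfrac\xi2\phi'=b\psi''+\beta(K\phi')',
\end{equation}
with $b=1/2$.

\subsection{Growing modes}
\begin{lemma}\label{lem:mode}
In each of the cases
\[
\text{\rm(a)}\quad s=1,\qquad\qquad\text{\rm(b)}\quad K\equiv1\ \text{and a suitable }s>0,
\]
there are smooth positive $\mu,\beta,K$ for which \eqref{ode}, with $b=1/2$, has a nonzero Schwartz solution. Near each of $\pm\infty$, $K=1$ and $\mu=\beta$ is constant.
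\end{lemma}

\begin{proof}
A dilation of $\xi$ multiplies $\mu,\beta,b$ by a common factor. It thus suffices to treat one small $b>0$. Take $K=1$ outside $[1,3]$, with $\mu=\beta=1$ on the left and $\mu=\beta=a$ on the right, where $a>0$ is a parameter.

On these half-lines, $f=\psi+i\phi$ solves $sf-\frac\xi2f'=(\mu+ib)f''$. Solutions with Gaussian decay at $-\infty$ and $+\infty$, respectively, are
\[
f_-(\xi)=C_-\int_0^\infty r^{2s}e^{-\frac{(\xi-r)^2}{4(1+ib)}}dr,\qquad
f_+(\xi)=C_+\int_0^\infty r^{2s}e^{-\frac{(\xi+r)^2}{4(a+ib)}}dr .
\]
For small $b$ we normalize them by $f_\pm(2)=1$. Let $\ell_\pm=f_\pm'(2)$ at $b=0$, and $c_\pm=s-\ell_\pm$. Then $\ell_->0>\ell_+$ and $c_+>0$.

View \eqref{ode} as a first order system for $(\psi,\phi,v,p)=(\psi,\phi,\psi',K\phi')$. No derivative of the coefficients appears in it. Let $\mathcal W$ be the Wronskian of the four solutions which continue $f_-,if_-$ from the left and $f_+,if_+$ from the right. Its sign does not depend on $\xi$. If $\mathcal W=0$ and the coefficients are smooth, we have a Schwartz solution.

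It is enough to find two piecewise constant positive triples $(\mu,\beta,K)$ on $[1,3]$ for which $\mathcal W$ has opposite signs. Indeed, the signs survive mollification, and $\mathcal W$ then vanishes somewhere on the segment joining the two smooth triples.

We let the coefficients take their left and right values on the two sides of a thin layer $\xi=2+b\tau$, $0\le\tau\le\tau_1$. In the layer we put $\mu=b\tilde\mu(\tau)$, $\beta=b\tilde\beta(\tau)$, $K=K(\tau)$. As $b\to0$, the functions $\psi,\phi$ become constant in the layer, and $X=s\psi-v$, $Y=s\phi-p$ solve
\[
Y_\tau-\tilde\mu X_\tau=X,\qquad X_\tau+\tilde\beta Y_\tau=-Y+(K^{-1}-1)(s\phi-Y).
\]
The left solutions enter with $(X,Y)=c_-(\psi,\phi)$, and leave with $(X,Y)=\mathsf G(\psi,\phi)$ for some matrix $\mathsf G$. The right solutions have $(X,Y)=c_+(\psi,\phi)$. At the exit of the layer, therefore,
\[
\mathcal W\to\mathcal W_0=\det(c_+\Id-\mathsf G).
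\]
For the empty layer, $\mathcal W_0=(\ell_--\ell_+)^2>0$. We need a layer with $\mathcal W_0<0$.

The limit system is regular at $\tilde\mu=0$ and $\tilde\beta=0$, so we may use these values and perturb them afterwards. With $\tilde\mu=0$, the following maps can be realized to any accuracy.
\begin{itemize}
\item \emph{Rotation.} With $K=1$ and $\tilde\beta=0$, $(X,Y)$ turns counterclockwise at unit speed.
\item \emph{Kick.} Take $\tilde\beta=0$ and $K^{-1}=\alpha/l$ on an interval of length $l\to0$. This adds $\alpha(s\phi-Y)$ to $X$ and fixes $Y$.
\item \emph{Damping.} Take $K=1$ and $\tilde\beta=\alpha/l$ on an interval of length $l\to0$. This multiplies $X$ by $e^{-\alpha}$ and fixes $Y$.
\end{itemize}

In case (a), take $a=1$ and use a kick followed by a quarter turn. Since $s\phi-Y=\ell_-\phi$ at the entrance,
\[
\mathsf G=\begin{pmatrix}0&-c_-\\c_-&\alpha\ell_-\end{pmatrix},\qquad\mathcal W_0=c_+^2+c_-^2-\alpha\ell_-c_+,
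\]
which is negative for large $\alpha$.

In case (b), note that $\ell_-$ has a positive limit as $s\to0$. Fix $s>0$ with $2s<\ell_-$. Since $\ell_+\to0$ as $a\to\infty$, we can fix $a$ with $c_++c_-=2s-\ell_--\ell_+<0$. Use damping followed by a half turn. Then
\[
\mathsf G=-c_-\diag(e^{-\alpha},1),\qquad\mathcal W_0=(c_++e^{-\alpha}c_-)(c_++c_-),
\]
which is negative for large $\alpha$. In this case $K=1$ throughout.
\end{proof}

\subsection{The nonlinear problem}
For small $q$, the vector $\mathbf w=(v,q,E)$ determines $\theta$, and \eqref{1d} takes the form $\mathbf w_t=(\mathbf A(\mathbf w)\mathbf w_x)_x$. At $\mathbf w_0=(0,0,\Theta)$, with $S=\diag(1,K,1)$,
\[
S\mathbf A(\mathbf w_0)=\begin{pmatrix}\mu&-K/2&0\\K/2&\beta K^2&0\\0&0&1\end{pmatrix},
\]
whose symmetric part is positive definite. Put $\tau=\ln t$, $\mathbf w=\mathbf w_0+\partial_\xi Z(\tau,\xi)$ and $\phi=\sqrt t\,Z_2$. Then \eqref{1d} holds if
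\begin{equation}\label{Z}
Z_\tau=-\tfrac12Z+\tfrac\xi2Z'+\mathbf A(\mathbf w_0+Z')(\mathbf w_0'+Z'')-\mathbf A(\mathbf w_0)\mathbf w_0'=:\Ll Z+\mathcal N(Z),
\end{equation}
where $\Ll$ is the linear part. For the first two components, $\Ll Z=\chi Z$ is \eqref{ode} with $s=\chi+1/2$. On the third component $\Ll$ acts as $\partial_\xi^2+\frac\xi2\partial_\xi-\frac12$.

Let $|Z|^2=\sum_{j\le k+1}\int S\partial^jZ\cdot\partial^jZ\simeq\|Z\|_{H^{k+1}}^2$. Since $(\xi S)'$ is bounded, solutions of $Z_\tau=\Ll Z+F$ satisfy
\begin{equation}\label{en}
\frac d{d\tau}|Z|^2+c\|Z\|_{H^{k+2}}^2\le C_0\big(|Z|^2+\|F\|_{H^k}^2\big).
\end{equation}
This linear system is uniformly parabolic in $(t,x)$ for $t$ in compact subsets of $(0,\infty)$, so its Cauchy problem is solvable. Let $\mathcal Z=L^\infty_\tau H^{k+1}\cap L^2_\tau H^{k+2}$. On a small ball of $\mathcal Z$, the algebra property of $H^k$ gives
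\begin{equation}\label{NL}
\|\mathcal N(Z)-\mathcal N(\tilde Z)\|_{L^2H^k}\le C(\|Z\|_{\mathcal Z}+\|\tilde Z\|_{\mathcal Z})\|Z-\tilde Z\|_{\mathcal Z}.
\end{equation}
The same holds with any weight in $\tau$ placed on both differences.

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(a)}]
Take the coefficients of Lemma \ref{lem:mode}(a). The set of $\chi>0$ for which \eqref{ode} has a nonzero Schwartz solution with $s=\chi+1/2$ is nonempty. It is bounded by \eqref{en}. Choose $\chi$ in this set larger than half its supremum, with eigenfunction $\Psi_1=(\psi,\phi,0)$. Then no $j\chi$ with $j\ge2$ belongs to the set.

We claim that $j\chi-\Ll$ maps the Schwartz class onto itself for $j\ge2$. If $\operatorname{Re}a>0$, $s>0$ and $F$ is Schwartz, then $sf-\frac\xi2f'-af''=F$ has the Schwartz solution
\[
\hat f(\varpi)=\int_0^1t^{s-1/2}e^{-(1-t)a\varpi^2}\hat F(\sqrt t\,\varpi)\,dt .
\]
This settles the third component. After cutting off on the two half-lines, it also reduces the first two components to a compactly supported source. That case is solved by variation of constants, because the four decaying solutions are linearly independent. The claim follows.

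Fix $\chi_*>\max(C_0,\chi)$ and an integer $J$ with $(J+1)\chi>\chi_*$. Insert $Z^a=\sum_{j=1}^Je^{j\chi\tau}\Psi_j$ into \eqref{Z} and expand. At order $j\ge2$, $(j\chi-\Ll)\Psi_j$ must equal a Schwartz function determined by $\Psi_1,\dots,\Psi_{j-1}$. By the claim, we can choose the $\Psi_j$ so that $Z^a$ solves \eqref{Z} up to an error $O(e^{(J+1)\chi\tau})$ in $H^k$.

By \eqref{en}, letting the initial time tend to $-\infty$, the operator $\partial_\tau-\Ll$ has a right inverse from $e^{\chi_*\tau}L^2H^k$ to $e^{\chi_*\tau}\mathcal Z$ on $(-\infty,\tau_0]$. Its norm is independent of $\tau_0$. For very negative $\tau_0$, \eqref{NL} and the contraction principle give an exact solution with $Z-Z^a\in e^{\chi_*\tau}\mathcal Z$. In particular
\[
Z=e^{\chi\tau}\Psi_1+o(e^{\chi\tau})\quad\text{in }H^{k+1}\text{ as }\tau\to-\infty .
\]

The norm of $Z$ in $\mathcal Z$ on $(-\infty,\ln T]$ controls $\|U\|_{\X_T}+\|\theta-\Theta\|_{\X_T}$, which therefore tends to zero with $T$. Thus the solution attains the stated data. The translates $Z(\tau-\tau')$, $\tau'\ge0$, are solutions with the same data. They are distinct, because $t^{-\chi}\|U(t)\|_\infty\to e^{-\chi\tau'}\|\Psi_1'\|_\infty\ne0$ as $t\to0$.
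\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(b)}]
Take the coefficients of Lemma \ref{lem:mode}(b), with eigenfunction $\Psi=(\psi,\phi,0)$. Fix $t_1\ge2$. For small $\epsilon>0$, \eqref{en} and \eqref{NL} give a solution of \eqref{Z} on $[0,\ln t_1]$ with
\[
Z(0)=\epsilon\Psi,\qquad Z=\epsilon e^{(s-1/2)\tau}\Psi+O_{t_1}(\epsilon^2).
\]
System \eqref{1d} is invariant under
\[
(v,\phi,\theta)(t,x)\mapsto(v,\lambda\phi,\theta)(1+t/\lambda^2,x/\lambda).
\]
After this transformation, $U_0$ is the $x$-derivative of a function bounded by $C\lambda\epsilon$. With $T=\lambda^2(t_1-1)$, and $\epsilon$ small depending on $t_1$, we obtain
\[
\|U_0\|_\infty\le C\epsilon,\qquad\|U_0\|_{\BMO^{-1}}\le C\lambda\epsilon,\qquad\|\nabla\theta_0\|_\infty\le C/\lambda,\qquad\sqrt T\,\|U(T)\|_\infty\ge c\lambda\epsilon\,t_1^s .
\]
The constants do not depend on $t_1$, and $\theta_0=\Theta(x/\lambda)+O(\epsilon^2)$. Choose $\lambda=\epsilon^{-1}t_1^{-s/2}$. Letting $t_1\to\infty$, with $\epsilon\to0$ fast enough, gives the required sequence.
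\end{proof}

\end{document}
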